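# A short proof of localization and level spacing for the Anderson model with discrete disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbrie proved localization at all energies, log-Hölder continuity of the density of states, and a level-spacing bound for the Anderson model on $\mathbb Z^d$ with weak hopping and a potential taking $N\gg1$ values. We give a short, self-contained proof of all three theorems. The main observation is that an approximate eigenfunction at a given energy, if it decreases geometrically along $n$ sites, leaves only one possibility for the potential at those sites. This gains a factor $N^{-n}$, which pays for a union bound over the choice of the sites.

## 1. Introduction

### The theorem

Let $|\cdot|$ be the $\ell^1$ norm on $\mathbb Z^d$. Let $\Lambda\subset\mathbb Z^d$ be a finite rectangle, with $\ell^1$ diameter $D$. On $\ell^2(\Lambda)$ consider
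$$
(H\psi)(x)=v_x\psi(x)-\gamma\sum_{y\in\Lambda:\ |y-x|=1}\psi(y).
$$
The $v_x$ are independent. Each $v_x$ is uniform on a set $A_x\subset[0,1]$ of $N$ points at mutual distance at least $\varepsilon$.

Let $(\varphi_\beta)$ be any orthonormal eigenbasis of $H$, with eigenvalues $E_\beta$. Let $\mathcal N(I)$ be the number of eigenvalues in $I$, and put
$$
Q(x,y)=\sum_\beta|\varphi_\beta(x)\varphi_\beta(y)|\le 1 .
$$

**Theorem 1.** For every $d\ge1$ and $p>0$ there is $N_0(d,p)$ such that the following hold for $N\ge N_0$, $0<\gamma\le\varepsilon^5$, and every rectangle $\Lambda$.

**(a)** For $E\in\mathbb R$ and $0<t\le D$,
$$\mathbb E\,\mathcal N\big([E-\gamma^t,E+\gamma^t]\big)\le|\Lambda|\,t^{-p}.$$

**(b)** For $x,y\in\Lambda$ we have $\mathbb E\,Q(x,y)\le(|x-y|\vee1)^{-p}$. For $x\in\Lambda$ and $R\ge2$,
$$\mathbb P\big(Q(x,y)>\gamma^{|x-y|/5}\text{ for some }y\text{ with }|y-x|\ge R\big)\le R^{-p}.$$

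**(c)** For $0<t\le D$,
$$\mathbb P\Big(\min_{\beta\ne\beta'}|E_\beta-E_{\beta'}|<\gamma^t\Big)\le|\Lambda|^2\,t^{-p}.$$

Take $A_x=\{0,\frac1{N-1},\dots,1\}$, $\varepsilon=\frac1{N-1}$ and $\delta=\gamma^t$. Imbrie's Hamiltonian is then $H+2d\gamma$, and (a), (b), (c) contain Theorems 1.1, 1.2, 1.3 of [I]. That paper assumes $\gamma\le\varepsilon^{20}$ and restricts $t$ to at most the sup-norm diameter of $\Lambda$. Its four bounds have exponents $p$, $p/2-d-1$, $p/2-4d-1$ and $p/2-1$.

### Previous work

The classical methods for $d\ge2$ [FS, DK, AM] need a regular single-site law. For Bernoulli potentials, localization is known at all energies in $d=1$ [CKM]. Near the spectral edge it was proved in the continuum by Bourgain and Kenig [BK], on $\mathbb Z^2$ by Ding and Smart [DS], on $\mathbb Z^3$ by Li and Zhang [LZ], and recently on every $\mathbb Z^d$ by Li, Liu and Zhang [LLZ]. Li [L] treated large Bernoulli disorder on $\mathbb Z^2$, away from finitely many energies. These multidimensional results rest on unique continuation. They do not cover the whole spectrum or give level spacing.

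To my knowledge, [I] contains the only previous proof of Imbrie's theorems. It uses iterated Schur complements, nested random-walk expansions, a multiscale percolation estimate, and an energy-following construction of every eigenvalue. Liu, Shi and Zhang [LSZ] refined and partly simplified its eigenvalue-movement argument, for a different, hierarchical model.

### What is new

The contribution is the proof, which uses none of these constructions. Suppose two potentials $v,v'$ agree off the sites $y_1,\dots,y_n$ and have eigenfunctions $\psi,\psi'$ with the same eigenvalue. By symmetry of the operators,
$$\sum_j(v_{y_j}-v'_{y_j})\,\psi(y_j)\psi'(y_j)=0 .$$
If $|\psi|$ and $|\psi'|$ decrease fast along the $y_j$, the first nonzero term would dominate the rest. Hence $v=v'$.

This gives an exponentially small probability at a single scale (Lemma 3), where [I] gains a constant factor per doubling of the scale. The sites may depend on the whole potential, and there is no need to track eigenvalues or their multiplicities. The same identity, applied to two eigenfunctions, gives level spacing. The rest of the proof is one fixed-energy induction and three short deductions. Section 5 records two extensions.

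Several ingredients have precedents:

- The step (3) below is the elementary *cone property*; see [CS], [I, Lemma 3.1] and [LZ].
- That a single site can split a degenerate pair is an idea from [I, §3.1].
- The induction follows the pattern of [FS, DK], with resonances estimated inside the induction as in [BK].
- Controlling bad energies by the degree of a polynomial is in the spirit of [BG].

No result from these papers is assumed.

### Conventions

We write $\|\cdot\|$ for the $\ell^2$ norm and $B(x,r)=\{y\in\Lambda:|y-x|\le r\}$, so $|B(x,r)|\le(2r+1)^d$.

Since $\varepsilon\le1/(N-1)$ and $\gamma\le\varepsilon^5$, taking $N$ large makes $\gamma$ small and ensures
$$\gamma^{1/4}\le\varepsilon/(10d).\tag{1}$$
For given $C,c>0$ and small $\gamma$, we have $Cn^C\gamma^{cn}\le1$ for all $n\ge1$. We use this finitely many times, without comment.

## 2. Localized approximate eigenfunctions are rare

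Let $k\in\{1,2\}$, and let $\Psi:\Lambda\to\mathbb R^k$ have orthonormal components. Write $|\Psi(y)|$ for the Euclidean length, and let $H$ act on each component. For an integer $n\ge1$, call $\Psi$ an **$n$-mode at $x$ with energy $\lambda\in[-1,2]$** if

- **(M1)** $|\Psi(x)|\ge\gamma^n$;
- **(M2)** $\|(H-\lambda)\Psi\|\le\gamma^{9n}$;
- **(M3)** the set $W=\{y:|\Psi(y)|\ge\gamma^{4n}\}$ is covered by two balls of radius $50n$.

A **ladder** for $\Psi$ is a sequence of sites $y_1,\dots,y_n$, necessarily distinct, such that
$$|\Psi(y_{j+1})|\le\gamma|\Psi(y_j)|\quad(j<n),\qquad|\Psi(y_n)|\ge\gamma^{4n}.\tag{2}$$
Put $K=(4d)^{202}$.

**Lemma 2.** Let $x\in\Lambda$ and $D\ge1000dn$. There is a nonrandom family $\mathcal S$ of at most $K^n$ sequences of $n$ distinct sites such that every $n$-mode at $x$ has a ladder in $\mathcal S$.

*Proof.* Some side of $\Lambda$ has length at least $1000n$. So there is $e\in\mathbb Z^d$ with $|e|=1$ and $x+500ne\in\Lambda$. Consider the $2d$ steps
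$$\Sigma=\{e\}\cup\{e+u:\ |u|=1,\ u\ne-e\}.$$
Each raises the $e$-coordinate by 1 or 2. Take all paths in $\mathbb Z^d$ from $x$ with $202n$ steps in $\Sigma$. Let $\mathcal S$ consist of their $n$-term subsequences that start at $x$ and lie in $\Lambda$. Then $|\mathcal S|\le(2d)^{202n}2^{202n}=K^n$.

Let $\Psi$ be an $n$-mode at $x$, extended by zero outside $\Lambda$. We build a path from $z_0=x$ with steps in $\Sigma$. Suppose $z_0,\dots,z_i\in W$. These sites have distinct $e$-coordinates, so (M3) gives $i+1\le2(100n+1)\le202n$. In particular $z_i+e\in\Lambda$. Evaluating (M2) at that site and using $|v_{z_i+e}-\lambda|\le2$, we get
$$\gamma|\Psi(z_i)|\le(2+2d\gamma)\max_{\sigma\in\Sigma}|\Psi(z_i+\sigma)|+\gamma^{9n}.$$
Since $\gamma^{9n}\le\gamma^5|\Psi(z_i)|$, we can choose $z_{i+1}\in z_i+\Sigma$ with
$$|\Psi(z_{i+1})|\ge\gamma^2|\Psi(z_i)|.\tag{3}$$
Stop when the path leaves $W$, which takes at most $202n$ steps.

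Put $y_1=x$. For $j<n$, let $y_{j+1}$ be the first site after $y_j$ on the path at which $|\Psi|\le\gamma|\Psi(y_j)|$. Applying (3) to its predecessor gives $|\Psi(y_{j+1})|\ge\gamma^3|\Psi(y_j)|$. Inductively,
$$|\Psi(y_j)|\ge\gamma^{n+3(j-1)}\ge\gamma^{4n-3}.$$
This bound also shows that each next site exists, because $|\Psi|<\gamma^{4n}$ at the end of the path. Thus $(y_1,\dots,y_n)\in\mathcal S$ is a ladder. ∎

**Lemma 3.** Let $x\in\Lambda$ and $D\ge1000dn$. Fix $E\in[-1,2]$ and $f_1,f_2\in\mathbb R^\Lambda$. Each of the following events has probability at most $(K/N)^n$.

**(i)** There is a scalar $n$-mode at $x$ with energy $E$.

**(ii)** There is an $n$-mode $(\psi_1,\psi_2)$ at $x$, with any energy, such that $\|\psi_i-f_i\|\le\frac13$ for $i=1,2$.

*Proof.* Fix $S=(y_1,\dots,y_n)\in\mathcal S$ and the potential off $S$. By Lemma 2, it suffices to show that at most one of the $N^n$ potentials on $S$ admits a mode of the stated kind with ladder $S$.

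Suppose two potentials $v\ne v'$ do. Denote their operators by $H,H'$, their modes by $\Psi,\Psi'$, and the energies by $\lambda,\lambda'$. Let $y=y_j$ be the first site of $S$ at which the potentials differ, and put
$$w=|\Psi(y)|\,|\Psi'(y)|\ge\gamma^{8n}.$$
For unit vectors $a,a'\in\mathbb R^k$, the functions $\phi=a\cdot\Psi$ and $\phi'=a'\cdot\Psi'$ have norm one. They satisfy
$$
\langle(H-\lambda)\phi,\phi'\rangle-\langle\phi,(H'-\lambda')\phi'\rangle
=\sum_{i\ge j}(v_{y_i}-v'_{y_i})\phi(y_i)\phi'(y_i)-(\lambda-\lambda')\langle\phi,\phi'\rangle .
$$
By (M2), the left side has modulus at most $2\gamma^{9n}\le2\gamma w$. By (2), the terms with $i>j$ contribute at most $w(\gamma^2+\gamma^4+\cdots)\le\gamma w$. Therefore
$$\big|(v_y-v'_y)\phi(y)\phi'(y)-(\lambda-\lambda')\langle\phi,\phi'\rangle\big|\le3\gamma w.\tag{4}$$
Choosing $a$ parallel to $\Psi(y)$ and $a'$ parallel to $\Psi'(y)$ gives
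$$\varepsilon w\le|\lambda-\lambda'|+3\gamma w.\tag{5}$$

In case (i), $\lambda=\lambda'$. In case (ii), use (4) again with $a=a'$ perpendicular to $\Psi(y)$, so that $\phi(y)=0$. Since
$$\|\phi-\phi'\|^2\le\|\psi_1-\psi_1'\|^2+\|\psi_2-\psi_2'\|^2\le\tfrac89,$$
we have $\langle\phi,\phi'\rangle\ge\frac12$, and hence $|\lambda-\lambda'|\le6\gamma w$.

In both cases (5) gives $\varepsilon\le9\gamma$, contradicting (1). ∎

## 3. The fixed-energy estimate

For an integer $L\ge1$, put $m_L=\frac12+\frac14L^{-1/4}\in(\frac12,\frac34]$. Call a site $x$ **$L$-bad** at energy $E$ if there is a *witness* $\psi:\Lambda\to\mathbb R$ with
$$
\psi(x)=1,\qquad|\psi|<\gamma^{-m_LL}\ \text{ on }B(x,L),\qquad|(H-E)\psi|<\gamma^{L/2}\ \text{ on }B(x,L-1).
$$
This event depends only on the potential in $B(x,L-1)$. Let $q_L$ be the supremum of its probability over $x\in\Lambda$ and $E\in\mathbb R$.

**Proposition 4.** Let $s>6d$, and let $N$ be large depending on $d$ and $s$. Then $q_L\le(2L)^{-s}$ for $1\le L\le D$. Moreover, no site is bad at an energy outside $[-1,2]$.

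*Proof.* Choose $L_0=L_0(d,s)$ so that for $L>L_0$ and $n=\lceil L^{2/3}\rceil$,
$$L\ge1000dn,\qquad m_LL\le m_n(L-50n),\tag{6}$$
$$(2L+1)^{2d}(2n)^{-2s}+(2L+1)^d\,2^{-n}\le(2L)^{-s}.\tag{7}$$
This is possible because $(m_n-m_L)L\sim\frac14L^{5/6}$ and $\frac43s-2d>s$.

**Initial scales.** Suppose that $|v_y-E|\ge\varepsilon/2$ throughout $B(x,L-1)$ and that $\psi$ is a witness. If $y\in B(x,L-1)$ and $|\psi(y)|\ge1$, then
$$2d\gamma\max_{|y'-y|=1}|\psi(y')|\ge\tfrac\varepsilon2|\psi(y)|-\gamma^{1/2}\ge\tfrac\varepsilon4|\psi(y)| .$$
By (1), some neighbor $y'$ has $|\psi(y')|\ge\gamma^{-3/4}|\psi(y)|$. After $L$ such steps from $x$ we reach a site of $B(x,L)$ with $|\psi|\ge\gamma^{-3L/4}$, a contradiction.

So if $x$ is $L$-bad, then $|v_y-E|<\varepsilon/2$ for some $y\in B(x,L-1)$. This proves the last assertion. It also gives $q_L\le(2L+1)^d/N$, which settles $L\le L_0$ for large $N$.

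**Induction step.** Let $L_0<L\le D$, $n=\lceil L^{2/3}\rceil$ and $E\in[-1,2]$.

*Claim.* Suppose $x$ is $L$-bad, and any two $n$-bad sites of $B(x,L)$ are within distance $2n$. Then there is a scalar $n$-mode with energy $E$ at some site of $B(x,L)$.

Sites more than $2n$ apart are $n$-bad independently. So for $N\ge2K$, the claim and Lemma 3(i) give
$$q_L\le(2L+1)^{2d}q_n^2+(2L+1)^d\,2^{-n},\tag{8}$$
and (7) closes the induction.

*Proof of the claim.* We find a peak of the witness $\psi$ and cut $\psi$ off around it. Define the height $h$ by $|\psi(y)|=\gamma^{-m_nh(y)}$, with $h=-\infty$ at zeros of $\psi$. Then $h(x)=0$, and (6) gives $h<L-50n$ on $B(x,L)$. Put
$$U=\{y\in B(x,L):\ h(y)\ge|y-x|-49n\},$$
a set containing $x$.

Let $y\in U$. Then $|y-x|<L-n$ and $|\psi(y)|\ge\gamma^{49n}$. So on $B(y,n-1)$ we have
$$|(H-E)\psi|<\gamma^{L/2}\le\gamma^{n/2}|\psi(y)|.$$
If $y$ is not $n$-bad, then $\psi/\psi(y)$ is not a witness for $y$. Hence some $y'\in B(y,n)$ has $h(y')\ge h(y)+n$, and this $y'$ lies in $U$. Since $h$ is bounded above, repeating the step must end at an $n$-bad site. Thus for every $y\in U$ there is an $n$-bad site $y^*\in U$ with
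$$h(y^*)\ge h(y)+|y-y^*|.\tag{9}$$

Let $z$ maximize $h$ on $U$. Then $|\psi(z)|\ge1$. By (9), $z^*=z$, so $z$ is $n$-bad. Every $y^*$ is therefore within $2n$ of $z$, and (9) yields
$$h(y)\le h(z)+2n-|y-z|\qquad(y\in U).\tag{10}$$
Taking $y=x$ gives $|x-z|\le h(z)+2n<L-48n$. Consequently $B(z,23n)\subset B(x,L-1)$, and
$$h(y)<|y-x|-49n\le h(z)-24n\qquad(y\in B(z,23n)\setminus U).\tag{11}$$

The choice of $z$ and (11) show that $|\psi|\le|\psi(z)|$ on $B(z,23n)$. By (10), (11) and $m_n>\frac12$,
$$|\psi(y)|\le\gamma^{10n}|\psi(z)|\qquad\text{for }22n\le|y-z|\le23n .$$
Put $\phi=\mathbf 1_{B(z,22n)}\psi/\psi(z)$, so that $\phi(z)=1=\max|\phi|$. The function $(H-E)\phi$ is supported in $B(z,23n)$, and its modulus is at most
$$\gamma^{L/2}+2d\gamma\cdot\gamma^{10n}\le\gamma^{10n}.$$
Since $|B(z,23n)|^{1/2}\le\gamma^{-n}$, we obtain $1\le\|\phi\|\le\gamma^{-n}$ and $\|(H-E)\phi\|\le\gamma^{9n}$. So $\phi/\|\phi\|$ is an $n$-mode at $z$. ∎

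## 4. Proof of Theorem 1

We use Proposition 4 with $s=p+6d+4$. Parts (a) and (c) are trivial for $t\le1$, so assume $t>1$.

### (a) Density of states

Let $L=\lfloor t\rfloor$, and let $\Pi$ be the spectral projection of $H$ for $[E-\gamma^t,E+\gamma^t]$. Put $\mu_x=\langle\delta_x,\Pi\delta_x\rangle=\|\Pi\delta_x\|^2$. If $\mu_x>\gamma^L$, then $\psi=\Pi\delta_x/\mu_x$ satisfies
$$\psi(x)=1,\qquad\|\psi\|<\gamma^{-L/2},\qquad\|(H-E)\psi\|\le\gamma^t\|\psi\|<\gamma^{L/2},$$
so $x$ is $L$-bad. Since $\mu_x\le1$,
$$\mathbb E\mu_x\le\gamma^L+(2L)^{-s}\le(2L)^{-p}\le t^{-p}.$$
Summing over $x$ proves (a).

### (b) Localization

Let $r=|x-y|\ge2$ and $L=\lceil r/2\rceil$. The balls $B(x,L-1)$ and $B(y,L-1)$ are disjoint. Let $M_x(E)$ be the symmetric matrix of the quadratic form
$$
\psi\longmapsto\gamma^L\sum_{B(x,L)}|\psi|^2+\gamma^{-L}\sum_{B(x,L-1)}|(H-E)\psi|^2-|\psi(x)|^2
$$
on $\mathbb R^{B(x,L)}$. Let $\mathcal E_x$ be the closed set of energies at which $M_x(E)$ is not positive definite. Define $\mathcal E_y$ likewise. These two random sets are independent.

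If $E\in\mathcal E_x$, the form is nonpositive at some $\psi\ne0$. Then $\psi(x)\ne0$, and $\psi/\psi(x)$, extended by zero, witnesses that $x$ is $L$-bad. Hence $\mathcal E_x\subset[-1,2]$, and $\mathbb P(E\in\mathcal E_x)\le q_L$ for each fixed $E$.

Every boundary point of $\mathcal E_x$ is a zero of the polynomial $\det M_x(E)$. This polynomial has degree at most $2(2L+1)^d$. It is not identically zero, since it is positive outside $[-1,2]$.

If the compact sets $\mathcal E_x$ and $\mathcal E_y$ meet, their least common point is a boundary point of one of them. Condition on either set and apply the fixed-energy bound to the other at each boundary point. This gives
$$\mathbb P(\mathcal E_x\cap\mathcal E_y\ne\varnothing)\le4(2L+1)^dq_L\le(2L)^{2d+2-s}\le r^{-p-4d-2}.\tag{12}$$

If $E_\beta\notin\mathcal E_x$, positivity of the form gives $|\varphi_\beta(x)|^2\le\gamma^L\sum_{B(x,L)}|\varphi_\beta|^2$. Since $\sum_\beta|\varphi_\beta(u)|^2=1$ at every site $u$,
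$$\sum_{\beta:\,E_\beta\notin\mathcal E_x}|\varphi_\beta(x)|^2\le\gamma^L(2L+1)^d,$$
and likewise for $y$. When $\mathcal E_x\cap\mathcal E_y=\varnothing$, each eigenvalue lies outside one of the two sets. Cauchy–Schwarz then gives
$$Q(x,y)\le2(2L+1)^{d/2}\gamma^{L/2}\le\gamma^{2L/5}\le\gamma^{r/5}.$$

Thus $\mathbb P(Q(x,y)>\gamma^{r/5})\le r^{-p-4d-2}$. Since $Q\le1$,
$$\mathbb E\,Q(x,y)\le\gamma^{r/5}+r^{-p-2}\le r^{-p}.$$
For $|x-y|\le1$, the required bound follows from $Q\le1$.

Finally, at most $(2r+1)^d\le r^{3d}$ sites lie at distance $r\ge2$ from $x$. So the probability in (b) is at most $\sum_{r\ge R}r^{-p-2}\le R^{-p}$.

### (c) Level spacing

Put $n=\lfloor t/(1000d)\rfloor$. Choose $T=T(d,p)$ so that $t>T$ implies
$$n\ge2^d,\qquad n^{-p-1}+2^{-n}\le t^{-p}.$$

First let $1<t\le T$. Outside an event of probability at most $|\Lambda|^2/N$, the $v_x$ are at mutual distance at least $\varepsilon/2$. By Weyl's inequality and (1), all eigenvalue gaps are then at least $\varepsilon/2-4d\gamma\ge\gamma$. This proves (c) in this range once $N\ge T^p$.

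Now let $t>T$ and $R=n^{1/d}\in[2,n]$. Choose the eigenbasis real. Apply (b) with exponent $d(p+1)$ and sum over $x$. Outside an event of probability at most $|\Lambda|n^{-p-1}$,
$$Q(x,y)\le\gamma^{|x-y|/5}\qquad\text{whenever }|x-y|\ge R.\tag{13}$$

Suppose that (13) holds and that two eigenvalues, labeled $E_1,E_2$, satisfy $|E_1-E_2|<\gamma^t$. Let $x_i$ maximize $|\varphi_i|$. Then $\varphi_i(y)^2\le Q(x_i,y)$, so
$$|\varphi_i(y)|\le\gamma^{|y-x_i|/10}\qquad\text{for }|y-x_i|\ge R.\tag{14}$$
In particular, the part of $\varphi_i$ outside $B(x_i,R)$ has norm at most $\frac1{12}$. Also $|B(x_i,R)|\le3^dn$.

The pair $\Psi=(\varphi_1,\varphi_2)$ is an $n$-mode at $x_1$ with energy $E_1\in[-1,2]$:

- (M1) holds because $\varphi_1(x_1)^2\ge(2\cdot3^dn)^{-1}\ge\gamma^{2n}$.
- (M2) holds because $\|(H-E_1)\Psi\|=|E_1-E_2|\le\gamma^{9n}$.
- (M3) holds because, by (14), $|\Psi|\le\sqrt2\,\gamma^{5n}<\gamma^{4n}$ outside $B(x_1,50n)\cup B(x_2,50n)$.

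For each $x$, fix a nonrandom $\frac14$-net $\mathcal F_x$ in the unit ball of $\mathbb R^{B(x,R)}\subset\mathbb R^\Lambda$. By the usual volume comparison, we may take $|\mathcal F_x|\le9^{3^dn}$. There are $f_i\in\mathcal F_{x_i}$ with
$$\|\varphi_i-f_i\|\le\tfrac14+\tfrac1{12}=\tfrac13 .$$
So event (ii) of Lemma 3 occurs for one of at most $|\Lambda|^2\,81^{3^dn}$ choices of $(x_1,x_2,f_1,f_2)$. The lemma applies because $D\ge t\ge1000dn$. For $N\ge2\cdot81^{3^d}K$, the probability in (c) is therefore at most
$$|\Lambda|\,n^{-p-1}+|\Lambda|^2\,2^{-n}\le|\Lambda|^2t^{-p}.$$
This completes the proof of Theorem 1. ∎

## 5. Two extensions

**Corollary 5 (one $N$ for all exponents).** There is $N_1(d)$ such that for $N\ge N_1$ and $0<\gamma\le\varepsilon^5$, the bounds of Theorem 1 hold for every $p>0$ after their right sides are multiplied by a constant $C(d,p)$.

*Proof.* Take $N$ large enough for the proof above with $p=1$. The recursion (8) improves a bound $q_L=O(L^{-s})$ to $q_L=O(L^{-s'})$, where $s'=\frac43s-2d$. Since $s'-6d=\frac43(s-6d)$, iteration shows that $q_L$ decays faster than every power, uniformly in $\Lambda$, $N$ and $\gamma$.

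Insert this into Section 4, where the deterministic steps need $\gamma$ small only in terms of $d$. In (a) and (b), the terms $\gamma^L$ and $\gamma^{r/5}$ also decay faster than every power. In (c), the range $t\le T$ is absorbed by the constant. ∎

**Corollary 6 (arbitrary laws with small atoms).** Let $N=N_0(d,p)$. Let the $v_x$ be i.i.d. with a law $\nu$ on $[0,1]$ whose atoms all have mass less than $1/N$. Then (a)–(c) hold for all sufficiently small $\gamma>0$, uniformly in $\Lambda$, for any measurable choice of eigenbasis.

*Proof.* We use an $N$-point version of the Bernoulli decomposition in [AGKW]. By compactness, there is $\varepsilon>0$ such that every closed interval of length $\varepsilon$ has mass less than $1/N$. Let $g$ be the quantile function of $\nu$. Realize the potential as
$$v_x=g\big((j_x+u_x)/N\big),$$
with $j_x$ uniform on $\{0,\dots,N-1\}$ and $u_x$ uniform on $(0,1)$, all independent.

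Each interval $[g(a),g(a+1/N)]$ has mass at least $1/N$, and so has length greater than $\varepsilon$. Conditionally on $(u_x)$, the potential therefore satisfies the hypotheses of Theorem 1. Apply the theorem with $\gamma\le\varepsilon^5$ and average over $(u_x)$. ∎

The constants have not been optimized. The union bound in Lemma 3 needs $N>K$, so the method does not reach the Bernoulli case $N=2$.

## References

[AGKW] M. Aizenman, F. Germinet, A. Klein, S. Warzel, *On Bernoulli decompositions for random variables, concentration bounds, and spectral localization*, Probab. Theory Related Fields 143 (2009).

[AM] M. Aizenman, S. Molchanov, *Localization at large disorder and at extreme energies: an elementary derivation*, Comm. Math. Phys. 157 (1993).

[BG] J. Bourgain, M. Goldstein, *On nonperturbative localization with quasi-periodic potential*, Ann. of Math. 152 (2000).

[BK] J. Bourgain, C. Kenig, *On localization in the continuous Anderson–Bernoulli model in higher dimension*, Invent. Math. 161 (2005).

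[CKM] R. Carmona, A. Klein, F. Martinelli, *Anderson localization for Bernoulli and other singular potentials*, Comm. Math. Phys. 108 (1987).

[CS] W. Craig, B. Simon, *Log Hölder continuity of the integrated density of states for stochastic Jacobi matrices*, Comm. Math. Phys. 90 (1983).

[DK] H. von Dreifus, A. Klein, *A new proof of localization in the Anderson tight binding model*, Comm. Math. Phys. 124 (1989).

[DS] J. Ding, C. Smart, *Localization near the edge for the Anderson Bernoulli model on the two dimensional lattice*, Invent. Math. 219 (2020).

[FS] J. Fröhlich, T. Spencer, *Absence of diffusion in the Anderson tight binding model for large disorder or low energy*, Comm. Math. Phys. 88 (1983).

[I] J. Z. Imbrie, *Localization and eigenvalue statistics for the lattice Anderson model with discrete disorder*, Rev. Math. Phys. 33 (2021); arXiv:1705.01916.

[L] L. Li, *Anderson–Bernoulli localization at large disorder on the 2D lattice*, Comm. Math. Phys. 393 (2022).

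[LLZ] L. Li, S. Liu, L. Zhang, *Localization near the edge for the lattice Anderson–Bernoulli model on general dimension*, arXiv:2609.30209 (2026).

[LSZ] S. Liu, Y. Shi, Z. Zhang, *Anderson localization for the hierarchical Anderson–Bernoulli model on $\mathbb Z^d$*, arXiv:2604.18989 (2026).

[LZ] L. Li, L. Zhang, *Anderson–Bernoulli localization on the three-dimensional lattice and discrete unique continuation principle*, Duke Math. J. 171 (2022).
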